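\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm e}
\newcommand{\Hi}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Massless String-Localized Fields of Any Helicity\\ from the Pauli--Jordan Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Plaschke and Yngvason that every massless particle, of finite or infinite helicity, is created by a covariant free field localized in semi-infinite space-like strings. The proof includes the condition $|h|\le\frac{j+k}2$ for fields of type $D^{(\frac j2,\frac k2)}$, the classification of their intertwiners, and the potentials whose short distance behavior does not worsen with the helicity. Locality is deduced in all cases from the support of the Pauli--Jordan function. For infinite helicity the commutator is a limit, under dominated convergence, of string integrals of derivatives of the massive Pauli--Jordan function. Neither wedges, complex boosts nor a PCT argument are needed.
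\end{abstract}

\section{Introduction}

Locality demands that observables commute at space-like separation, but it does not say how sharply the fields that create particles can be localized. For massless particles, localization in points is a severe restriction. A point field transforming with the representation $D^{(\frac j2,\frac k2)}$ of $SL(2,\C)$ creates only the helicity $\frac{k-j}2$ \cite{weinberg}, and no point field creates particles of infinite helicity \cite{yngvason}.

Mund, Schroer and Yngvason \cite{msy04,msy}, building on the modular localization of \cite{bgl}, constructed free fields localized in space-like half-lines, among them fields of unbounded integer helicity. Plaschke and Yngvason \cite{py} then covered all massless representations. They showed that string fields of type $(j,k)$ can create the helicities $-\frac{j+k}2,-\frac{j+k}2+1,\dots,\frac{j+k}2$ and no other finite ones, classified these fields, and found potentials for the point fields among them. For infinite helicity they obtained a spinor field in the Fermi case, besides the scalar field of \cite{msy04,msy} in the Bose case.

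In these papers locality is proved by analytic continuation. The two strings are enclosed in complementary wedges, the boosts of the wedge are continued to the rapidity $i\pi$, and the outcome is compared with a PCT condition. For finite helicity one can bypass this by writing the fields as line integrals of point fields \cite{msy,mrs}. For infinite helicity there are no point fields to integrate. The simplest treatment of this case known to us is due to Rehren \cite[Prop.~2.1]{rehren}, following K\"ohler \cite{koehler}. It bounds an explicit intertwiner and then invokes the general locality theorem \cite[Thm.~3.3]{msy}, which rests on the continuation just described.

In the present paper the only input concerning locality is that the Pauli--Jordan function vanishes at space-like points. The main new step is the formula \eqref{Mn}, which approximates the commutator for infinite helicity by manifestly string-local expressions of small mass. That infinite helicity fields are limits of massive fields of large spin was found by Rehren \cite{rehren}. What we add is a choice of approximants that are bounded by~1, so that the limit proves locality in a few lines. The bound on the intertwiner also gets a proof that needs no coordinates.

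For finite helicity we keep the basis of intertwiners of \cite{py} and the idea of line integrals from \cite{msy}. We write wave functions in terms of a spinor, as is customary in the spinor-helicity formalism, and this removes the standard boosts and Wigner rotations. We also supply the estimates that turn a general intertwiner into a field, which are left implicit in \cite{py}.

Finally we note that \cite{py} proves, as a tool, the equivalence of locality with a PCT condition for general two-point functions. That statement is neither used nor reproved here.

\section{String-Localized Free Fields}

\subsection{Definitions}

The metric has signature $(+,-,-,-)$. For $x\in\C^4$ and $A\in SL(2,\C)$ we put
\[
\ul x=\begin{pmatrix}x^0+x^3&x^1-ix^2\\ x^1+ix^2&x^0-x^3\end{pmatrix},\qquad \ul{\Lambda(A)x}=A\,\ul x\,A^\dagger ,
\]
so that $\det\ul x=x\cdot x$. The representation $D=D^{(\frac j2,\frac k2)}$ is $A^{\otimes j}\otimes\bar A^{\otimes k}$, acting on $S^j\C^2\otimes S^k\C^2$. The string directions and their tuboid are
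\[
H^3=\{e\in\R^4:\ e\cdot e=-1\},\qquad \T=\{e\in\C^4:\ e\cdot e=-1,\ \im e\in V_+\},
\]
with $V_+$ the open forward cone. Write $e\in H^3$ as $(\sinh\rho,\,\omega\cosh\rho)$ with $\omega\in S^2$. Then $\dot e=\partial_\rho e$ lies in $V_+$, and the shift $\rho\to\rho+it$ gives the point $e_t=e\cos t+i\dot e\sin t$, which is in $\T$ for $0<t\le1$. Boundary values are limits $t\downarrow0$ in the sense of distributions in $e$.

A \emph{string-localized field} is an operator valued tempered distribution $\phi_\alpha(x,e)$ on $\R^4\times H^3$ with the following properties, in which $\phi^\sharp$ means $\phi$ or $\phi^*$.
\begin{itemize}
\item \emph{Locality.} The bracket $[\phi^\sharp_\beta(x',e'),\phi_\alpha(x,e)]_\mp$ vanishes on every open set of arguments for which the strings $x+[0,\infty)e$ and $x'+[0,\infty)e'$ are space-like separated. Upper signs refer to Bose fields and lower signs to Fermi fields.
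\item \emph{Covariance.} $U(x_0,A)\phi(x,e)U(x_0,A)^{-1}=D(A^{-1})\phi(\Lambda(A)x+x_0,\Lambda(A)e)$, where $U$ is a unitary representation of positive energy with a unique vacuum $\Omega$.
\item \emph{Analyticity.} After smearing in $x$, the vector $\phi_\alpha^\sharp(x,e)\Omega$ is the boundary value of a holomorphic function on $\T$.
\end{itemize}

\subsection{The Massless Representations}

Let $d\mu_m=d^3p/2p^0$ be the invariant measure on the forward shell of mass $m\geq 0$. A spinor $\lambda\in\C^2\setminus\{0\}$ determines a forward light-like momentum by $\ul p=\lambda\lambda^\dagger$. We normalize Lebesgue measure on $\C^2$ so that it projects to $d\mu_0$. The space $\Hi_h$ of helicity $h\in\frac12\mathbb Z$ consists of the square integrable functions with
\begin{equation}\label{phase}
\psi(\E^{i\theta}\lambda)=\E^{-2ih\theta}\psi(\lambda).
\end{equation}

For infinite helicity one adds a real vector $\xi$ with $\xi\cdot\xi=-1$ and $p\cdot\xi=0$, as in \cite{bw} (see also \cite{gv}). For $\kappa>0$ and $h\in\{0,-\frac12\}$ the space $\Hi_{\kappa,h}$ consists of the functions with
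\begin{equation}\label{shift}
\psi(\E^{i\theta}\lambda,\xi+sp)=\E^{-2ih\theta-i\kappa s}\psi(\lambda,\xi),\qquad s\in\R .
\end{equation}
Modulo $p$, the vector $\xi$ runs over the unit circle of the Euclidean plane $p^\perp/\R p$, and the scalar product includes the average over this circle. The group acts by
\begin{equation}\label{U}
(U(x_0,A)\psi)(\lambda,\xi)=\E^{ip\cdot x_0}\psi(A^{-1}\lambda,\Lambda(A)^{-1}\xi),
\end{equation}
with $\xi$ omitted for finite helicity.

Consider the little group at $\lambda=\binom10$. The matrix $\operatorname{diag}(\E^{i\theta/2},\E^{-i\theta/2})$ multiplies by $\E^{ih\theta}$ and rotates the circle. The matrix $N_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ acts trivially for finite helicity, and otherwise multiplies by $\exp(2i\kappa\operatorname{Re}[z(\xi^1+i\xi^2)])$. By Wigner's classification \cite{wigner}, the spaces $\Hi_h$ and $\Hi_{\kappa,h}$ therefore carry exactly the irreducible massless representations of positive energy.

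\subsection{Free Fields and Locality}

Let $\Hi$ be one of these spaces. An \emph{intertwiner} is a function $u(\lambda,\xi,e)$ with values in $S^j\C^2\otimes S^k\C^2$ that is holomorphic in $e\in\T$, obeys \eqref{phase} or \eqref{shift}, and satisfies
\begin{equation}\label{int}
u(A\lambda,\Lambda(A)\xi,\Lambda(A)e)=D(A)\,u(\lambda,\xi,e).
\end{equation}
We write $u(e)$ for it and for its boundary value.

Antiparticles have the complex conjugate wave functions, and they also transform by \eqref{U}. We use the Bose Fock space for integer $h$ and the Fermi Fock space otherwise. For $\psi\in\Hi$ let $a^*(\psi)$ create the particle $\psi$ and let $b(\psi)$ annihilate the antiparticle $\bar\psi$. As in \cite{py}, a \emph{free field} is a field of the form
\begin{equation}\label{field}
\phi_\alpha(x,e)=a^*\big(\E^{ip\cdot x}u_\alpha(e)\big)+\eta\, b\big(\E^{-ip\cdot x}u_\alpha(-e)\big),
\end{equation}
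defined on vectors of finite particle number. The constant phase $\eta$ can be absorbed in $b$, and is 1 unless stated otherwise.

Equation \eqref{int} expresses the covariance of $\phi$. The vectors $\phi\Omega$ span an invariant subspace of $\Hi$, so they generate $\Hi$ unless $u=0$. Analyticity of $\phi\Omega$ implies that of $\phi^*\Omega$, whose wave function is continued by $\overline{u(-\bar e)}$.

The bracket of $\phi$ with itself is zero. With $y=x-x'$ the remaining one is
\begin{equation}\label{bracket}
[\phi_\beta(x',e')^*,\phi_\alpha(x,e)]_\mp=\int d\mu_0(p)\big[\E^{ip\cdot y}M(p;e,e')\mp\E^{-ip\cdot y}M(p;-e,-e')\big],
\end{equation}
where the \emph{kernel} $M$ is $u_\alpha(e)\overline{u_\beta(e')}$, averaged over $\xi$ if $\xi$ is present. For a function $M$ on both sheets of a mass shell, define
\[
\Delta_m[M](y)=\int d\mu_m(p)\big[\E^{ip\cdot y}M(p)-\E^{-ip\cdot y}M(-p)\big].
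\]
Then \eqref{bracket} equals $\Delta_0[M](y)$ whenever
\begin{equation}\label{parity}
M(p;-e,-e')=\pm M(-p;e,e').
\end{equation}
The Pauli--Jordan function $\Delta_m[1]$ solves the Klein--Gordon equation with Cauchy data supported at the origin, so it vanishes at space-like $y$. Differentiating it, we obtain
\begin{equation}\label{PJ}
\Delta_m[Q](y)=0\quad\text{for } y\cdot y<0,\quad\text{for every polynomial $Q$ and every } m\ge0 .
\end{equation}

\subsection{The Result}

\noindent\textbf{Theorem} (Plaschke and Yngvason \cite{py}).
{\itshape
\begin{enumerate}
\item[(a)] A free string-localized field of type $(j,k)$ generating $\Hi_h$ exists if and only if $\frac{j+k}2-|h|$ is a nonnegative integer.
\item[(b)] In that case there are $d=1+\min\{j,k,\frac{j+k}2-|h|\}$ polynomial intertwiners $u_i$ such that the intertwiners are precisely the sums
\begin{equation}\label{general}
u=\sum_{i=1}^d f_i(p\cdot e)\,u_i ,
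\end{equation}
with unique coefficients $f_i$ holomorphic in the upper half plane. The sum defines a string-localized field if
\begin{equation}\label{growth}
|f_i(w)|\le C\,(1+|w|)^N\,|w|^{-\nu}\Big(\frac{|w|}{\im w}\Big)^N
\end{equation}
for some integer $N\geq0$ and some $\nu$ with $0\le\nu<1+\frac{j+k}2$.
\item[(c)] The point field of type $(2|h|,0)$ has a string-localized potential of type $(2|h|-n,n)$, where $n=\lfloor|h|\rfloor$. The two-point function of the potential is homogeneous of degree $-2$ for integer $h$ and $-3$ for half-integer $h$. The same holds with the two kinds of indices exchanged.
\item[(d)] For every $\kappa>0$, the space $\Hi_{\kappa,0}$ is generated by a hermitian scalar string-localized Bose field, and $\Hi_{\kappa,-1/2}$ by a string-localized Fermi field with one spinor index.
\end{enumerate}}

Without the upper bound on $\nu$, \eqref{growth} is the growth condition of \cite{py}. That bound is an infrared condition, and we show at the end of Section 3.3 that it is sharp.

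\section{Intertwiners for Finite Helicity}

\subsection{Construction}

With $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ define the spinors
\[
\zeta=-\tfrac12\,\ul e\,\epsilon\bar\lambda,\qquad \tilde\zeta=-\tfrac12\,\ul e^T\epsilon\lambda .
\]
Since $A^T\epsilon A=\epsilon$, the spinor $\zeta$ transforms like $\lambda$, and $\tilde\zeta$ like $\bar\lambda$. Evaluation at $\lambda=\binom10$ gives the invariant identities
\begin{equation}\label{det}
\det(\lambda,\zeta)=\det(\bar\lambda,\tilde\zeta)=p\cdot e .
\end{equation}
The symmetric products
\begin{equation}\label{basis}
u_{q\tilde q}=\lambda^{j-q}\zeta^{q}\otimes\bar\lambda^{k-\tilde q}\tilde\zeta^{\tilde q},\qquad 0\le q\le j,\quad 0\le\tilde q\le k,
\end{equation}
satisfy \eqref{int}. Counting the factors $\lambda$ and $\bar\lambda$ shows that they obey \eqref{phase} with
\begin{equation}\label{h}
h=\tfrac{k-j}2+q-\tilde q .
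\end{equation}
As $q-\tilde q$ runs from $-k$ to $j$, the helicities obtained are those listed in (a), and each occurs $d$ times. Fix $h$, call the corresponding products $u_1,\dots,u_d$, and let $\phi_1,\dots,\phi_d$ be their fields \eqref{field}. These fields are polynomials in $e$.

The kernel $u_i(e)\overline{u_{i'}(e')}$ is a homogeneous polynomial of degree $2(j+k)$ in $\lambda,\bar\lambda$ and does not depend on the phase of $\lambda$. It is therefore a homogeneous polynomial of degree $j+k$ in $p$. It is even under $(e,e')\to(-e,-e')$, because \eqref{h} fixes the parity of the degree $q+\tilde q$ in $e$. Hence \eqref{parity} holds, and \eqref{PJ} gives
\begin{equation}\label{point}
[\phi_{i'}(x',e')^*,\phi_i(x,e)]_\mp=0\qquad\text{for }(x-x')^2<0\text{ and all }e,e'.
\end{equation}
This proves the existence claim in (a).

For $h=0$ one may also identify antiparticles with particles. The $u_i$ are then polynomials in $p$ with $u_i(p,-e)=(-1)^ju_i(-p,e)$. The additional commutator $[\phi_i(x,e),\phi_{i'}(x',e')]$ is $-\eta\Delta_0[u_i(e)u_{i'}(-e')](y)$, to which \eqref{PJ} applies as well.

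\subsection{Uniqueness}

On $\T$ we have $\im p\cdot e>0$, so by \eqref{det} the products \eqref{basis} form a basis of $S^j\C^2\otimes S^k\C^2$ at every point. Expand an arbitrary intertwiner in this basis. Each coefficient $f(\lambda,e)$ is holomorphic in $e$ and invariant under $SL(2,\C)$. We claim that it is a function of $p\cdot e$ alone.

By invariance it suffices to take $\lambda=\binom10$. As coordinates on $\T$ we use the entries $\beta,\gamma,\delta$ of
\[
\ul e=\begin{pmatrix}(\beta\gamma-1)/\delta&\beta\\ \gamma&\delta\end{pmatrix},\qquad \delta=2\,p\cdot e .
\]
The matrix $N_z$ fixes $\lambda$ and maps $(\beta,\gamma,\delta)$ to $(\beta+z\delta,\gamma+\bar z\delta,\delta)$. We may thus assume $\beta=0$. Moreover, differentiating the invariance with respect to $\bar z$ gives $\partial_\gamma f=0$.

For $\beta=0$ and fixed $\delta$, the vector $e$ is affine in $\gamma$, so the admissible $\gamma$ form a convex set. This set contains $0$, since $\operatorname{diag}(-1/\delta,\delta)$ has positive imaginary part whenever $\im\delta>0$. Hence $f$ equals its value at $(0,0,\delta)$, which is holomorphic in the upper half plane. This proves the claim.

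In particular the coefficients do not depend on the phase of $\lambda$. By \eqref{phase}, only products satisfying \eqref{h} can then occur. This proves \eqref{general} and the necessity of the condition in (a).

\subsection{The General Field as a String Integral}

Assume \eqref{growth} and put $L=2N+2$. In each half plane $\im w\ge\varepsilon>0$ we have $w^{-L}f_i(w)=O(|w|^{-2})$. By Cauchy's theorem,
\[
g_i(s)=\frac1{2\pi}\int_{\im w=\varepsilon}w^{-L}f_i(w)\,\E^{-isw}\,dw
\]
is independent of $\varepsilon$ and vanishes for $s<0$. For $s>0$ take $w=z/s$ with $\im z=1$, where the integrand is at most $C(1+1/s)^Ns^{L+\nu}|z|^{-2}$. Together with Fourier inversion this gives
\begin{equation}\label{laplace}
f_i(w)=w^L\int_0^\infty g_i(s)\,\E^{isw}\,ds,\qquad |g_i(s)|\le C(1+s)^{L+\nu-1}.
\end{equation}
The field belonging to \eqref{general} should therefore be
\begin{equation}\label{string}
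\phi(x,e)=\sum_{i=1}^d\int_0^\infty ds\;g_i(s)\,\big[(-ie\cdot\partial)^L\phi_i\big](x+se,e).
\end{equation}
Once this integral is known to converge, its covariance is evident and its locality follows from \eqref{point}.

To prove convergence, smear with Schwartz functions $\varphi(x)$ and $\chi(e)$, and put $r=L+\frac{j+k}2$. For $0\le t\le1$ we have $|\E^{isp\cdot e_t}|\le1$ and
\[
\operatorname{Re}\,\partial_\rho(p\cdot e_t)=(p\cdot\dot e)\cos t\ \ge\ p^0\,\E^{-|\rho|}\cos1 .
\]
Each integration by parts in $\rho$ thus gains a factor $(sp^0)^{-1}$ and costs powers of $\E^{|\rho|}$, which $\chi$ absorbs. So for every $K$, uniformly in $t$,
\[
\Big|\int de\,\chi(e)\,\E^{isp\cdot e_t}(p\cdot e_t)^Lu_i(e_t)\Big|\le C_K\,(p^0)^r(1+sp^0)^{-K}.
\]
After multiplication by $\hat\varphi(\pm p)$, the right side has norm $O((1+s)^{-r-1})$ in $L^2(d\mu_0)$ if $K$ is large. By \eqref{laplace}, the wave functions under the integral \eqref{string} have norm
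\[
O\big((1+s)^{\nu-2-\frac{j+k}2}\big),
\]
which is integrable by the assumption on $\nu$. The constants are Schwartz seminorms of $\varphi$ and $\chi$, so $\phi$ is a tempered distribution.

Since the estimate is uniform in $t$, dominated convergence shows that the smeared $\phi\Omega$ is the boundary value of $\hat\varphi\,u(e)$. This vector is holomorphic on $\T$, because \eqref{growth} gives the square integrable bound $C|\hat\varphi|(1+p^0)^N(p^0)^{\frac{j+k}2-\nu}$ on compact subsets. This completes the proof of (b).

The bound on $\nu$ cannot be relaxed. For $f_i(w)=w^{-\nu}$ the smeared intertwiner is homogeneous of degree $\frac{j+k}2-\nu$ in $p$, so it is not square integrable at $p=0$ if $\nu\ge1+\frac{j+k}2$. For such $\nu$ the proof above still applies to test functions whose Fourier transforms vanish to sufficiently high order at the origin.

\section{Potentials for the Point Localized Fields}

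\subsection{Arbitrary Helicity}

Let $F(x)$ be the point field of helicity $-|h|$ with the intertwiner $\lambda^{2|h|}$, and let $n=\lfloor|h|\rfloor$. Define $\A(x,e)$ by \eqref{field}, with $\eta=(-1)^n$ and
\begin{equation}\label{pot}
u^\A=(p\cdot e)^{-n}\,\lambda^{2|h|-n}\otimes\tilde\zeta^{\,n}.
\end{equation}
This intertwiner has helicity $-|h|$ by \eqref{h}, and it satisfies \eqref{growth} with $\nu=n<1+|h|$. So $\A$ is a string-localized field.

By \eqref{det} we have $\ul p\,\epsilon\,\tilde\zeta=(p\cdot e)\lambda$. Applying $-i\ul\partial\,\epsilon$ to each of the $n$ dotted indices therefore gives
\begin{equation}\label{curl}
\big(\mathbf 1\otimes(-i\ul\partial\,\epsilon)^{\otimes n}\big)\A(x,e)=F(x).
\end{equation}
In the annihilation part the derivatives produce a sign $(-1)^n$, which cancels $\eta$. Likewise $\A^*$ is a potential for the field $F^*$ of helicity $+|h|$.

Under $p\to sp$ the intertwiner \eqref{pot} scales with the power $|h|-n$, which is $0$ or $\frac12$. The two-point function of $\A$ is thus homogeneous in $x-x'$ of degree $-2$ or $-3$, whereas that of $F$ has degree $-2-2|h|$. This proves (c).

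\subsection{Tensor Potentials}

For integer $h\neq0$ both $\A$ and $\A^*$ have type $(n,n)$, so $\A+\A^*$ is a hermitian string-localized symmetric traceless tensor of rank $n$. Since $\ul p\,\epsilon\bar\lambda=0$, the operator in \eqref{curl} annihilates $\A^*$. Hence $\A+\A^*$ is a potential for both $F$ and $F^*$.

The scalar product of the four-vector $\lambda\otimes\tilde\zeta$ with $p$ is proportional to $\det(\lambda,\lambda)$, and that with $e$ to $\det(\tilde\zeta,\tilde\zeta)$. Both vanish, so the tensor is divergence free and its contraction with $e$ is zero.

\section{Fields of Infinite Helicity}

\subsection{The Intertwiner}

Define
\begin{equation}\label{uinf}
u=\E^{i\kappa\tau},\qquad \tau=-\frac{1+\xi\cdot e}{p\cdot e}.
\end{equation}
This function is Lorentz invariant, and $\xi\to\xi+sp$ changes $\tau$ into $\tau-s$. So $u$ is a scalar intertwiner for $\Hi_{\kappa,0}$, and $\lambda u$ is a spinor intertwiner for $\Hi_{\kappa,-1/2}$. The function $u$ is the intertwiner of \cite{koehler,rehren} in the variables of Section 2.2. Its $\xi$-dependent factor appears in \cite{st}, and the multiplication by $\lambda$ is taken from \cite{py}.

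The number $\tau$ is the parameter at which the line $\xi+\tau p$ meets the light cone of $e$. Indeed, $z=e-\xi-\tau p$ satisfies
\[
z\cdot z=-2-2\,\xi\cdot e-2\tau\,p\cdot e=0 .
\]
The real and imaginary parts of $z$ are thus orthogonal and have equal squares, so $\im z$ is not time-like. If $e\in\T$ and $\im\tau\le0$, however, then $\im z=\im e+|\im\tau|\,p$ lies in $V_+$. We conclude that $\im\tau>0$, that is, $|u|<1$ on $\T$.

For real $e$ we have $|u|=1$ outside the null set $p\cdot e=0$. By dominated convergence, the vectors $\hat\varphi\,u(e)$ and $\hat\varphi\,\lambda u(e)$ are bounded and continuous on $\T\cup H^3$ and holomorphic on $\T$. The fields \eqref{field} therefore exist, even without smearing in $e$, and only their locality remains to be shown.

\subsection{The Commutator}

Fix $e,e'\in H^3$ and put
\[
w=p\cdot e,\qquad w'=-p\cdot e',\qquad c=e\cdot e',\qquad G=w^2+w'^2-2c\,ww'+(1-c^2)\,p\cdot p .
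\]
The polynomial $G$ is the Gram determinant of $p,e,e'$. It is nonnegative for time-like $p$, because three vectors including a time-like one are either dependent or span a space of signature $(+,-,-)$.

For light-like $p$ the vector $v=e/w+e'/w'$ is orthogonal to $p$, and $-v\cdot v=G/(ww')^2$. Moreover $u(e)\overline{u(e')}=\exp(-i\kappa[1/w+1/w'+\xi\cdot v])$. Averaging over the circle gives the kernel
\begin{equation}\label{M}
M(p)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\exp\Big(i\kappa\,\frac{\sqrt G\cos\vartheta-w-w'}{ww'}\Big),
\end{equation}
and we use this formula on both sheets of the light cone. Reversing $p$, reversing both $e$ and $e'$, and complex conjugation all have the same effect on it.

It follows that the hermitian Bose field $a^*(\E^{ip\cdot x}u(e))+\text{h.c.}$ has the commutator $\Delta_0[M](y)$. The Fermi field \eqref{field} with intertwiner $\lambda u$ has the kernel $\ul p\,M$. This satisfies \eqref{parity} with the lower sign, so the anticommutator is $-i\ul\partial\,\Delta_0[M](y)$.

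In both cases it suffices to show that $\Delta_0[M]$ vanishes on test functions $\varphi(y)$ such that
\begin{equation}\label{sep}
y+se-s'e'\ \text{ is space-like for all } y\in\operatorname{supp}\varphi\text{ and all } s,s'\ge0 .
\end{equation}

\subsection{Locality}

For $n\ge1$ put $m=\kappa/n$. On both sheets of the shell $p\cdot p=m^2$ define
\begin{equation}\label{Mn}
M_n(p)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\left(\frac{ww'+m^2c+im\sqrt G\cos\vartheta}{(w+im)(w'+im)}\right)^{\!n}.
\end{equation}
These functions have three properties.

\emph{They are local.} Odd powers of $\cos\vartheta$ average to zero, so $M_n=Q_n(p)\,(w+im)^{-n}(w'+im)^{-n}$ with a polynomial $Q_n$. Inserting
\[
(w+im)^{-n}=\frac{(-i)^n}{(n-1)!}\int_0^\infty s^{n-1}\E^{-ms}\,\E^{isw}\,ds
\]
and the same formula for $w'$, we get
\[
\Delta_m[M_n](y)=\frac{(-1)^n}{(n-1)!^2}\int_0^\infty\!\!\int_0^\infty (ss')^{n-1}\E^{-m(s+s')}\,\Delta_m[Q_n](y+se-s'e')\,ds\,ds' .
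\]
After smearing with $\varphi$ all integrals converge absolutely. Under the condition \eqref{sep} the result is zero by \eqref{PJ}.

\emph{They are bounded by 1.} On the shell we have $G\ge0$ and, by expanding both sides,
\[
(ww'+m^2c)^2+m^2G=(w^2+m^2)(w'^2+m^2).
\]
So the fraction in \eqref{Mn} has modulus at most 1.

\emph{They converge to $M$.} Keep the spatial momentum $\mathbf p$ and the sheet fixed, and let $n\to\infty$. Then $w,w',G$ tend to their massless values, and for almost all $\mathbf p$ the limit of $ww'$ is not zero. The fraction equals
\[
1+\frac{i\kappa}n\,\frac{\sqrt G\cos\vartheta-w-w'}{ww'}+O(n^{-2}),
\]
so its $n$-th power tends to the integrand of \eqref{M}.

Now write the smeared $\Delta_m[M_n]$ as an integral over $\mathbf p\in\R^3$. Its integrand is bounded by $C|\mathbf p|^{-1}(1+|\mathbf p|)^{-3}$, independently of $n$. By dominated convergence,
\[
\int\varphi(y)\,\Delta_0[M](y)\,d^4y=\lim_{n\to\infty}\int\varphi(y)\,\Delta_{\kappa/n}[M_n](y)\,d^4y=0
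\]
whenever \eqref{sep} holds. This proves (d) and completes the proof of the theorem.

We close with the origin of \eqref{Mn}. Up to a phase it is Laplace's integral for the Legendre polynomial $P_n$, which describes the two-point function of a massive field of spin $n$. Its convergence to the Bessel function $J_0$ in \eqref{M} is the classical Mehler--Heine formula, and the scaling $mn=\kappa$ is that of the Pauli--Lubanski limit in \cite{rehren}.

\end{document}
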